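# A short proof of the structure theorem for homogeneous Riemannian manifolds with nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Scala, Olmos and Vittone proved that, on a simply connected irreducible homogeneous Riemannian manifold, every vector in the nullity of the curvature tensor is the value of a transvection, and that these transvections generate an abelian ideal of the isometry algebra. We give a short, self-contained proof of their full theorem. Existence comes from a degree count for rational functions. Commutativity comes from a bracket computation that is valid on every connected Riemannian manifold.

## 1. Introduction

Let $M$ be a connected Riemannian manifold with curvature tensor $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and let $\tilde{\mathfrak g}$ be the Lie algebra of all its Killing fields. The *nullity* at $p$ is
$$\nu_p=\{v\in T_pM: R(v,\cdot)=0\}=\{v\in T_pM: R(\cdot,\cdot)v=0\}.$$
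A Killing field $X$ is a *transvection at $p$* if $(\nabla X)_p=0$. Put
$$\mathfrak t^p=\{X\in\tilde{\mathfrak g}: (\nabla X)_p=0,\ X_p\in\nu_p\}.$$
For a subspace $\mathfrak s\subset\tilde{\mathfrak g}$, write $\mathfrak s\cdot q=\{X_q:X\in\mathfrak s\}$.

The *osculating distribution* $\mathcal C^{(1)}$ of a distribution $\mathcal C$ is spanned by $\mathcal C$ and the covariant derivatives, in all directions, of the sections of $\mathcal C$. On a homogeneous space, $\nu$, $\nu^{(1)}$ and $\nu^{(2)}=(\nu^{(1)})^{(1)}$ are smooth distributions, because they are invariant under isometries.

**Theorem.** *Let $M$ be simply connected. Let $G$ be a Lie group of isometries acting transitively on $M$, and let $\mathfrak g\subset\tilde{\mathfrak g}$ be the Lie algebra of Killing fields induced by $G$.*

1. *For every $p\in M$ and $v\in\nu_p$ there is a transvection $V$ at $p$ with $V_p=v$.*
2. *The space $\mathfrak g'=\mathfrak g+\mathfrak t^p$ is a Lie subalgebra of $\tilde{\mathfrak g}$ that does not depend on $p$, and $\mathfrak g$ is an ideal of $\mathfrak g'$.*
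3. *The ideal $\mathfrak a$ of $\tilde{\mathfrak g}$ generated by $\mathfrak t^p$ is abelian, does not depend on $p$, and equals the ideal of $\mathfrak g'$ generated by $\mathfrak t^p$. Explicitly, $\mathfrak a=\sum_{q\in M}\mathfrak t^q$.*
4. *The distribution $\mathcal D_q=\mathfrak a\cdot q$ is integrable and contains $\nu^{(2)}$. Let $\bar A$ be the closure, in the isometry group, of the connected subgroup with Lie algebra $\mathfrak a$. Then $\nu$ and $\nu^{(1)}$ are parallel along every orbit $\bar A\cdot q$.*

### Previous work

The theorem is due to Di Scala, Olmos and Vittone [DOV2, Theorem 1.1]. They state it for irreducible $M$ with non-trivial nullity; we need neither assumption. Theirs is the only earlier proof that I know.

That proof takes three results from [DOV1]:

- the existence of "adapted" transvections in $\mathfrak g$;
- a curvature identity relating them to the "bounded algebra" $\mathfrak u^p$;
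- the fact that the directions of homogeneous geodesics tangent to $\nu$ span $\nu_p$.

Along each such geodesic, a recurrence argument in a torus shows that $R$ is parallel. A second recurrence argument produces automorphisms of $\mathfrak g$, which are integrated to the universal cover of $G$ and shown to induce isometries [DOV2, §4]. Commutativity is proved through an auxiliary chain $\mathfrak u_{00}^p\subset\mathfrak u_0^p\subset\mathfrak u^p$ [DOV2, §3]. Two inductions then identify the two ideals in part 3 [DOV2, §5].

### What is new

The contribution of this note is the proof. It assumes no result of [DOV1] or [DOV2], and it uses no homogeneous geodesics, recurrence, limits of Killing fields or bounded algebra. These are replaced by two observations.

- **Commutativity needs no homogeneity.** On any connected Riemannian manifold, $[\mathfrak t^p,\mathfrak t^q]=0$ for all points $p,q$ (Lemma 1).
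- **An invariant tensor that is rational along a leaf of the nullity is parallel along it.** This is a degree count (Lemma 2). We apply it to $R$ and to the orthogonal projection onto the 1-jets of $\mathfrak g$.

The second observation shows that the 1-jets of $\mathfrak g$, together with $\nu$, span a flat bundle. The parallel sections of this bundle form $\mathfrak g'$.

### Credit for the ingredients

The statements of Proposition 3(a) and (b) are those of [DOV2, Lemma 4.1] and of part of [DOV1, Theorem A(2)]. Their common proof here is new. Those papers also contain the behaviour of Killing fields along the nullity, formulas (5) and (7), and the identity $(\operatorname{ad}Y)^2=0$ for adapted transvections. We derive below everything that we use.

Constructing Killing fields from a flat subbundle for Kostant's connection [K] is a standard method; see Console and Olmos [CO]. Rational dependence along a nullity geodesic is familiar from the Riccati equation of the splitting tensor. It is used in conullity two in [GG, §2] and [S, §2].

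## 2. Standard facts

**Killing fields.** For a Killing field $X$, let $B_X$ be the skew-symmetric endomorphism $u\mapsto\nabla_uX$. It satisfies the classical identity
$$\nabla_uB_X=R(u,X).\tag{1}$$
For two Killing fields $X,Y$,
$$[X,Y]=B_YX-B_XY,\qquad B_{[X,Y]}=R(X,Y)-[B_X,B_Y].\tag{2}$$
The second formula follows by differentiating the first, using (1) and the first Bianchi identity.

The bundle $E=TM\oplus\mathfrak{so}(TM)$ carries the natural metric and the Levi-Civita connection $\nabla$. It also carries Kostant's connection
$$D_u(\xi,B)=\big(\nabla_u\xi-Bu,\ \nabla_uB-R(u,\xi)\big).\tag{3}$$
By (1), the $D$-parallel sections of $E$ are exactly the 1-jets $jX=(X,B_X)$ of Killing fields. In particular, a Killing field $X$ is determined by its 1-jet $j_pX$ at one point.

**The nullity.** Suppose that $\nu$ has constant rank, and let $\xi$ be a section of $\nu$. Differentiating $R(\cdot,\xi)=0$ gives $(\nabla_uR)(w,\xi)=-R(w,\nabla_u\xi)$. The second Bianchi identity therefore reads
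$$(\nabla_\xi R)(u,w)=R(w,\nabla_u\xi)-R(u,\nabla_w\xi).\tag{4}$$
Apply both sides to another section $\eta$ of $\nu$. The left side gives $-R(u,w)\nabla_\xi\eta$ and the right side gives $0$. Hence $\nabla_\xi\eta$ lies in $\nu$, so $\nu$ is integrable with totally geodesic leaves.

## 3. Transvections in the nullity commute

**Lemma 1.** *On any connected Riemannian manifold, $[\mathfrak t^p,\mathfrak t^q]=0$ for all points $p,q$.*

*Proof.* Let $V\in\mathfrak t^p$. By (2),
$$j_p[V,X]=(B_XV_p,\,0)\qquad\text{for every }X\in\tilde{\mathfrak g}.\tag{5}$$
Thus $[V,X]$ is a transvection at $p$. Applying (5) with $[V,X]$ in place of $X$ gives $[V,[V,X]]=0$. So $(\operatorname{ad}V)^2=0$, and likewise $(\operatorname{ad}W)^2=0$ for $W\in\mathfrak t^q$.

Since $[V,W]$ is a transvection at $p$ with value $B_WV_p$, formula (2) now gives
$$0=[[V,W],W]_p=B_W^2V_p.$$
As $B_W$ is skew-symmetric, $|B_WV_p|^2=-\langle B_W^2V_p,V_p\rangle=0$. By (5), $[V,W]=0$. ∎

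## 4. A degree count

**Lemma 2.** *Let $U\subset\mathbb R^k$ be a non-empty open set, and let $f:U\to\mathbb R^N$ be a smooth map whose components are rational functions. If $|f|^2$ and $\sum_i|\partial_if|^2$ are both constant, then $df=0$.*

*Proof.* Call the two constants $c$ and $c'$. Write $f=P/Q$, where $P$ is a vector of real polynomials and $Q\ne0$ is a real polynomial of degree $d$. We have the polynomial identities
$$|P|^2=c\,Q^2,\qquad \sum_i|Q\,\partial_iP-P\,\partial_iQ|^2=c'\,Q^4.$$
The top-degree parts in a sum of squares of real polynomials cannot cancel, so the first identity gives $\deg P\le d$. The left side of the second identity then has degree less than $4d$. Hence $c'=0$. ∎

From now on $M$, $G$ and $\mathfrak g$ are as in the Theorem. We may assume that $G$ is connected, since its identity component is still transitive. The spaces
$$J_q=\{j_qX:X\in\mathfrak g\}$$
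form a $G$-invariant subbundle $J\subset E$, and the jets of a basis of $\mathfrak g$ are a frame of $J$. Let $\Pi:E\to E$ be the orthogonal projection onto $J$. Like $R$, it is a $G$-invariant tensor field.

**Proposition 3.** *Let $v\in\nu_p$. Then*

(a) $\nabla_vR=0$;

(b) $(B_Xv,0)\in J_p$ *for every $X\in\mathfrak g$.*

*Proof.* Let $L$ be the leaf of $\nu$ through $p$. The bundle $TM|_L$ is flat, because $R(\nu,\nu)=0$, and $TL$ is a parallel subbundle of it. So near $p$ there is a parallel orthonormal frame $e_1,\dots,e_n$ of $TM|_L$ in which $e_1,\dots,e_k$ span $TL$. These $k$ fields commute, so $e_i=\partial/\partial t_i$ for local coordinates $t=(t_1,\dots,t_k)$ on $L$. We write all tensors along $L$ in this frame, so that $\nabla_{e_i}$ becomes $\partial_i$.

For a Killing field $X$ and $i\le k$ we have $\partial_iB_X=R(e_i,X)=0$ and $\partial_iX=B_Xe_i$. Thus *$B_X$ is constant and $X$ is an affine function of $t$.* It follows that $R$ and $\Pi$ are rational functions of $t$:

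- Choose $X_1,\dots,X_n\in\mathfrak g$ that form a frame of $TM$ near $p$. By (2), each $R(X_a,X_b)=B_{[X_a,X_b]}+[B_{X_a},B_{X_b}]$ is constant. By Cramer's rule, each $e_a$ is a combination of $X_1,\dots,X_n$ with coefficients rational in $t$. So each $R(e_a,e_b)$ is rational.
- Let $S(t)$ be the matrix whose columns are the jets of a basis of $\mathfrak g$, written in the induced orthonormal frame of $E$. Its entries are affine in $t$ and its columns are independent. So $\Pi=S(S^{\mathsf T}S)^{-1}S^{\mathsf T}$ is rational.

Let $T$ be $R$ or $\Pi$. The quantities $|T|^2$ and $\sum_{i\le k}|\nabla_{e_i}T|^2$ do not depend on the choice of orthonormal basis of $\nu$. They therefore define $G$-invariant functions on $M$, and so they are constant. Lemma 2 gives $\nabla_vT=0$.

For $T=R$ this is (a). For $T=\Pi$, differentiating $jX=\Pi(jX)$ gives $\nabla_v(jX)=\Pi\,\nabla_v(jX)\in J_p$. By (1),
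$$\nabla_v(jX)=(B_Xv,\ R(v,X))=(B_Xv,0).$$
This proves (b). ∎

## 5. Proof of the Theorem

**Part 1.** Let
$$F=J+(\nu\oplus0)\subset E.$$
This sum is $G$-invariant, so it has constant rank. Hence $F$ is a subbundle, and its local sections are sums of sections of $J$ and of $\nu\oplus0$. We claim that $D$ preserves $F$ and is flat on it.

The subbundle $J$ has a $D$-parallel frame, so it suffices to consider sections $(\xi,0)$ with $\xi$ in $\nu$. Since $\mathfrak g$ spans every tangent space, it suffices to differentiate along fields $X,Y\in\mathfrak g$. By (3),
$$D_X(\xi,0)=(\nabla_X\xi,0)=([X,\xi],0)+(B_X\xi,0).\tag{6}$$
The first summand lies in $\nu\oplus0$, because the flow of $X$ preserves $\nu$. The second lies in $J$ by Proposition 3(b). So $D$ preserves $F$.

Next, (3) gives $D_XD_Y(\xi,0)=(\nabla_X\nabla_Y\xi,\,-R(X,\nabla_Y\xi))$. By (4) and Proposition 3(a), the curvature of $D$ therefore satisfies
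$$R^D(X,Y)(\xi,0)=\big(R(X,Y)\xi,\ R(Y,\nabla_X\xi)-R(X,\nabla_Y\xi)\big)=\big(0,\ (\nabla_\xi R)(X,Y)\big)=0.$$
This proves the claim.

Since $M$ is simply connected, every element of $F_p$ extends to a global $D$-parallel section, which is the jet of a Killing field. The element $(v,0)$ gives the required transvection.

**Part 2.** By part 1, $F_p=j_p(\mathfrak g+\mathfrak t^p)$. As $D$ preserves $F$, it follows that $\mathfrak g+\mathfrak t^p$ is the space of all Killing fields whose jet is a section of $F$. This description does not involve $p$.

Formula (5) and Proposition 3(b) give $[\mathfrak t^p,\mathfrak g]\subset\mathfrak g$, and Lemma 1 gives $[\mathfrak t^p,\mathfrak t^p]=0$. Hence $[\mathfrak g',\mathfrak g']\subset\mathfrak g$. So $\mathfrak g'$ is a subalgebra and $\mathfrak g$ is an ideal of it.

**Part 3.** Define $\mathfrak a=\sum_{q\in M}\mathfrak t^q$. This space is abelian by Lemma 1, and it lies in $\mathfrak g'$ by part 2. Every isometry $g$ satisfies $g_*\mathfrak t^q=\mathfrak t^{gq}$, and so preserves $\mathfrak a$. Killing fields on the homogeneous manifold $M$ are complete, so $\mathfrak a$ is an ideal of $\tilde{\mathfrak g}$, and hence of $\mathfrak g'$.

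Conversely, any ideal of $\mathfrak g'$ or of $\tilde{\mathfrak g}$ is invariant under $\operatorname{ad}\mathfrak g$, and so under the connected group $G$. If it contains $\mathfrak t^p$, then it contains $\mathfrak t^{gp}$ for all $g\in G$. By transitivity it contains $\mathfrak a$. Thus $\mathfrak a$ is the ideal generated by $\mathfrak t^p$ in either algebra.

**Part 4.** The distribution $\mathcal D$ has constant rank because it is $G$-invariant. It is integrable because $\mathfrak a$ is a Lie algebra.

Let $\mathcal C$ be any $G$-invariant distribution. For a section $\xi$ of $\mathcal C$ and $X\in\mathfrak g$, we have $\nabla_X\xi=[X,\xi]+B_X\xi$, with $[X,\xi]$ in $\mathcal C$. Therefore
$$\mathcal C^{(1)}_q=\mathcal C_q+\sum_{X\in\mathfrak g}B_X\,\mathcal C_q.\tag{7}$$

Put $\mathfrak s=\mathfrak t^q+[\mathfrak t^q,\mathfrak g]\subset\mathfrak a$. By (5), every $Y\in\mathfrak s$ is a transvection at $q$, so $B_XY_q=[Y,X]_q$ by (2). Part 1 and two applications of (7) now give
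$$\nu_q=\mathfrak t^q\cdot q,\qquad \nu^{(1)}_q=\mathfrak s\cdot q,\qquad \nu^{(2)}_q=(\mathfrak s+[\mathfrak s,\mathfrak g])\cdot q\subset\mathcal D_q.$$

Finally, since $\mathfrak a$ is abelian, its connected group fixes every $Y\in\mathfrak a$. By continuity, $a_*Y=Y$ for all $a\in\bar A$. Transporting from $q$ by the isometries $a\in\bar A$, we find that at every point of $\bar A\cdot q$:

- the fields in $\mathfrak t^q$ span $\nu$;
- the fields in $\mathfrak s$ span $\nu^{(1)}$;
- all these fields have zero covariant derivative.

So $\nu$ and $\nu^{(1)}$ are parallel along $\bar A\cdot q$. ∎

## References

Numbered references to [DOV1] and [DOV2], and the description of their proof, follow the arXiv versions.

[CO] S. Console and C. Olmos, *Curvature invariants, Killing vector fields, connections and cohomogeneity*, Proc. Amer. Math. Soc. 137 (2009), 1069–1072.

[DOV1] A. J. Di Scala, C. Olmos and F. Vittone, *Homogeneous Riemannian manifolds with non-trivial nullity*, Transform. Groups 27 (2022), 31–72; arXiv:1802.02642.

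[DOV2] A. J. Di Scala, C. Olmos and F. Vittone, *The structure of homogeneous Riemannian manifolds with nullity*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 26 (2025), no. 2, 1049–1069; arXiv:2207.01746.

[GG] C. Gorodski and F. Guimarães, *The κ-nullity of Riemannian manifolds and their splitting tensors*, arXiv:2204.04551.

[K] B. Kostant, *Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold*, Trans. Amer. Math. Soc. 80 (1955), 528–542.

[S] J. M. M. Senovilla, *On Riemannian r-th order recurrent spaces*, arXiv:2611.26089.
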